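\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\I}{\mathbf{1}}

\title{Difference-in-Differences Studies with Unobserved Decisions\\ and Unrestricted Anticipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study difference-in-differences (DiD) when an unobserved policy decision precedes the implementation of the policy. Piccininni, Tchetgen Tchetgen and Stensrud identified the effect of the decision when the delay is the same for all units and the decision has no effect before implementation. We remove both requirements. The delay may have an unknown distribution, plans may be abandoned, and anticipation may have any size, sign and duration. Thus every comparison group may contain units that anticipate. Under exogenous delays and parallel trends from a pre-decision baseline, we give necessary and sufficient conditions for point identification. For almost all distributions of decision times and delays, the effects in $K$ periods are identified exactly when the matrix of anticipation effects has rank at least two, provided that implementation is followed for $5K-5$ periods. This number cannot be lowered. If the first two decision cohorts respond immediately, the exact requirement is $\max(5,2K)$ periods, and the effects are given by explicit weighted DiD functionals.
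\end{abstract}

\section{Introduction}

Policies are usually decided some time before they take effect, and behavior can change in between. \citet{pts} made this precise by adding the decision to the causal model. Their Proposition 3, which extends their two-period Proposition 2, shows that the usual DiD functionals identify the effect of the decision. Besides parallel trends, it requires that every decision is implemented after the same delay, and that the decision does not affect mean outcomes during that delay. The authors point out that plans are not always carried out, and they leave identification under anticipation to future work.

Existing approaches restrict the anticipation or use additional data. \citet{cs} confine it to a known number of periods. \citet{agl} allow it to affect an unknown share of units, again within a known window, so that unaffected comparisons are available. \citet{malani} use a parametric model of expectations. \citet{gong}, \citet{ban} and \citet{fenaroli} bound the share of anticipating units or the size of their response and obtain partial identification; the last two also relax parallel trends. In the duration model of \citet{abbring}, \citet{crepon} identify the effect of a notification whose date is observed.

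Here we obtain point identification without a window, a bound, observed decision dates, or a group known to be unaffected. The reason is that all decision cohorts pass through the same distribution of delays, so the pre-trends of different calendar periods constrain one another. With a known delay distribution, the recovery of decision times is a back-calculation \citep{brookmeyer}. To eliminate an unknown one, we adapt the cross-relation argument for blind channel identification \citep{xu}. Our equations differ from theirs in that each contains an unknown counterfactual trend and is available only for units that are not yet treated.

Section ``\nameref{sec:setting}'' gives the model. Section ``\nameref{sec:main}'' contains the identification criterion, the explicit functionals and the exact follow-up requirements. Section ``\nameref{sec:limits}'' shows that several natural extensions are false. Proofs and a numerical example are in the appendices.

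\section{Decisions followed by random delays}\label{sec:setting}

Units are sampled independently from a common population. Outcomes $Y_0,\dots,Y_K$ are measured, with $K\ge2$, and implementation is recorded until time $\tau>K$. The baseline $Y_0$ precedes all decisions. A unit decides at time $G\ge1$, faces a delay $S\ge1$, and implements the policy at time
\[
T=G+S.
\]
Both $G$ and $S$ take values in $\{1,\dots,\tau\}$, where $\tau$ stands for ``$\tau$ or more, possibly never''. We observe only the outcomes and $\min(T,\tau+1)$. In the Medicaid example of \citet{pts}, $G$ could be the time at which a state resolves to seek an expansion, and $S$ the time taken to obtain approval.

Let $Y_k^{p=0}$ be the outcome at time $k$ had no decision been made, and hence no policy implemented. Let $Y_k^{a=0}$ be the outcome had implementation been blocked, with the decision left as it was. All outcomes are real-valued and integrable. We begin with consistency and temporal order.

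\begin{assumption}\label{a:cons}
$Y_k=Y_k^{a=0}$ when $k<T$, and $Y_k^{a=0}=Y_k^{p=0}$ when $k<G$.
\end{assumption}

Next, we impose parallel trends with respect to the decision.

\begin{assumption}\label{a:pt}
For every $k$ there is a constant $\lambda_k$ such that $\E(Y_k^{p=0}-Y_0\mid G)=\lambda_k$.
\end{assumption}

This is the condition of \citet{pts}, extended back to the baseline. Their deterministic delay is replaced by an exogenous one.

\begin{assumption}\label{a:delay}
$S$ is independent of $G$. Moreover, for every $k$, the conditional means of $Y_k^{p=0}-Y_0$ and of $Y_k^{a=0}-Y_0$ given $(G,S)$ depend only on $G$.
\end{assumption}

Assumption \ref{a:delay} is automatic when the delay is constant. In the example, it says that states deciding at the same time have the same mean trend in coverage while they wait, however long the wait turns out to be. The delay may be associated with outcome levels and with the gains from implementation. The assumption is doubtful if units know their own delay and respond to it. In that case $T$ should be the date at which they learn it, if that date is recorded.

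\begin{definition}\label{d:effects}
For $t\le\tau$ with $\Pr(T=t)>0$, the effects of the decision and of the implementation are
\[
ATT_P(t,k)=\E(Y_k-Y_k^{p=0}\mid T=t),\qquad ATT_A(t,k)=\E(Y_k-Y_k^{a=0}\mid T=t).
\]
The anticipation effects are $\psi(g,k)=\E(Y_k^{a=0}-Y_k^{p=0}\mid G=g)$, set to zero if $\Pr(G=g)=0$. The anticipation matrix is $\Psi=(\psi(g,k))_{1\le g,k\le K}$.
\end{definition}

By Assumption \ref{a:cons}, $\psi(g,k)=0$ for $g>k$. The model places no other restriction on anticipation. Assumptions \ref{a:cons}--\ref{a:delay} give $\E(Y_k^{a=0}-Y_0\mid G,S)=\lambda_k+\psi(G,k)$ and
\begin{equation}\label{e:att}
\begin{split}
ATT_P(t,k)&=\E(Y_k-Y_0\mid T=t)-\lambda_k,\\
ATT_A(t,k)&=ATT_P(t,k)-\E\{\psi(G,k)\mid T=t\}.
\end{split}
\end{equation}
Identifying the effects of the decision at time $k$ is therefore the same as identifying $\lambda_k$.

\begin{remark}[Relation to the constant delay model]
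For $t\le k\le r\le\tau$, the same identities give, whenever the conditional means are defined,
\begin{multline*}
\E(Y_k-Y_{t-1}\mid T=t)-\E(Y_k-Y_{t-1}\mid T>r)\\
=ATT_P(t,k)-\E\{\psi(G,t-1)\mid T=t\}-\E\{\psi(G,k)-\psi(G,t-1)\mid T>r\}.
\end{multline*}
If $S=s$ for all units, $ATT_P(g+s,k)$ is the group-time effect $ATT_{\bar P}(g,k)$ of \citet{pts}. Their no-anticipation assumption removes the last two terms, and $r=k$ and $r=\tau$ give the two functionals of their Proposition 3. In our model both terms can be present for every $r$.
\end{remark}

\section{Identification with unrestricted anticipation}\label{sec:main}

\subsection{Setup}

Write $\pi_g=\Pr(G=g)$ and $\phi(s)=\Pr(S>s)$, so that $\phi(s)=1$ for $s\le0$. We call $(\pi,\phi)$ the \emph{design}. A design is \emph{positive} if $G$ and $S$ each take all their $\tau$ values with positive probability. ``Almost every design'' refers to Lebesgue measure on the product of the two probability simplices. The exceptional sets will not depend on $\lambda$ or $\Psi$.

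The data determine
\[
u(t)=\Pr(T>t),\qquad m_k(t)=\E\{(Y_k-Y_0)\I(T>t)\}\quad(k\le t\le\tau).
\]
The ratio $m_k(t)/u(t)$ is the trend up to time $k$ among units still untreated at time $t$. Conditioning on $(G,S)$ gives
\begin{equation}\label{e:mom}
u(t)=\sum_{g=1}^{\tau}\pi_g\phi(t-g),\qquad
m_k(t)=\lambda_ku(t)+\sum_{g=1}^{k}\pi_g\psi(g,k)\phi(t-g).
\end{equation}

Let $\theta=(\pi,\phi,\lambda,\Psi)$. A quantity is \emph{identified} at $\theta$ if it has the same value under any two laws that satisfy Assumptions \ref{a:cons}--\ref{a:delay}, have the same observed data distribution, and of which the first has parameter $\theta$. All further conditions below concern only the first law. The second may have any design and any anticipation effects.

\subsection{A necessary and sufficient condition}

We use one non-degeneracy condition, which involves the design alone.

\begin{assumption}\label{a:design}
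No non-trivial linear combination of $u(t),\dots,u(t-K+1)$ agrees, for all $2K-2\le t\le\tau$, with a linear combination of $\phi(t-1),\dots,\phi(t-2K+2)$.
\end{assumption}

This excludes very regular decision times, such as those with a constant hazard. It allows bounded and constant delays, and it holds for almost every design when $\tau\ge5K-5$ (Lemma \ref{l:generic}).

We say that the pre-trends have a \emph{common shape} if there are numbers $\ell_j,c_j$ and a sequence $v$ such that
\begin{equation}\label{e:shape}
m_j(t)=\ell_ju(t)+c_jv(t)\qquad\text{for all }1\le j\le K,\ j\le t\le\tau.
\end{equation}
That is, the curves $t\mapsto\E(Y_j-Y_0\mid T>t)$ are all affine transformations of one curve. This is a property of the observed data, and it is the only remaining obstacle to identification.

\begin{proposition}\label{p:main}
Suppose that Assumptions \ref{a:cons}--\ref{a:delay} hold, and let $1\le k\le K$.
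\begin{enumerate}
\item[(a)] If Assumption \ref{a:design} holds and \eqref{e:shape} has no solution with $c_k\ne0$, then $\lambda_k$ and all the effects $ATT_P(t,k)$ are identified.
\item[(b)] If the design is positive and \eqref{e:shape} has a solution with $c_k\neq0$, then none of these quantities is identified.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{s:main}. The criterion can also be expressed through the anticipation effects themselves.

\begin{proposition}\label{p:rank}
Suppose that Assumptions \ref{a:cons}--\ref{a:delay} hold.
\begin{enumerate}
\item[(a)] Let $\tau\ge5K-5$. For almost every design and every $(\lambda,\Psi)$, the trend $\lambda_k$ is identified if and only if some column of $\Psi$ is not a multiple of column $k$. In particular,
\[
\text{all the effects $ATT_P(t,k)$ are identified}\iff\operatorname{rank}\Psi\ge2.
\]
\item[(b)] Let $\tau<5K-5$. For almost every design there is a matrix $\Psi$ of rank two at which $(\lambda_1,\dots,\lambda_K)$ is not identified.
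\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{s:rank}, which also shows that Assumption \ref{a:design} cannot be omitted from Proposition \ref{p:main}(a).

The rank condition is mild. It holds whenever two decision cohorts begin to respond at different calendar times up to $K$. In the example, it suffices that coverage responds to the plan both in early and in late deciding states, and that the response starts later in the latter. Thus, in the setting of part (a), a restriction on anticipation is needed only when anticipation is absent, or when all cohorts respond in proportion to a single calendar profile.

\subsection{Explicit functionals and the shortest follow-up}

The bound $5K-5$ covers every pattern of anticipation. Less follow-up suffices if the first two cohorts respond immediately. We replace Assumption \ref{a:design} by two conditions:
\begin{enumerate}
\item[(R)] The four sequences $u(t),\,u(t-1),\,m_1(t),\,m_1(t-1)$, indexed by $2\le t\le\tau$, are linearly independent.
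\item[(W$_k$)] There are weights $w(k),\dots,w(\tau)$ with $\sum_tw(t)u(t)=1$ and $\sum_tw(t)\phi(t-g)=0$ for $g=1,\dots,k$.
\end{enumerate}

\begin{proposition}\label{p:explicit}
Suppose that Assumptions \ref{a:cons}--\ref{a:delay} hold and $\psi(1,1)\psi(2,2)\ne0$. Let $1\le k\le K$.
\begin{enumerate}
\item[(a)] Under (R), there are unique numbers $\rho_1,\dots,\rho_4$ such that
\begin{equation}\label{e:reg}
m_2(t)=\rho_1u(t)+\rho_2u(t-1)+\rho_3m_1(t)+\rho_4m_1(t-1),\qquad2\le t\le\tau.
\end{equation}
We have $\rho_4\ne0$, and $\lambda_1$, $\lambda_2$ and the delay distribution are identified by
\[
\lambda_1=-\frac{\rho_2}{\rho_4},\qquad\lambda_2=\rho_1+\rho_3\lambda_1,\qquad
\phi(s)=\frac{m_1(s+1)-\lambda_1u(s+1)}{m_1(1)-\lambda_1}\quad(0\le s<\tau).
\]
\item[(b)] Under (R) and (W$_k$), the effects of the decision are identified by
\begin{equation}\label{e:wdid}
ATT_P(t,k)=\E(Y_k-Y_0\mid T=t)-\sum_{r=k}^{\tau}w(r)m_k(r).
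\end{equation}
If also the sequences $\phi(r-1),\dots,\phi(r-k)$, indexed by $k\le r\le\tau$, are linearly independent, then all $ATT_A(t,k)$ are identified.
\item[(c)] For a positive design and $k\ge2$, the vector $(\lambda_1,\dots,\lambda_k)$ is identified if and only if (R) and (W$_1$),\dots,(W$_k$) hold.
\item[(d)] For almost every design, $(\lambda_1,\dots,\lambda_k)$ is identified if and only if
\[
\tau\ge\max(5,2k).
\]
In that case the distributions of $G$ and $S$, and all the effects in Definition \ref{d:effects} up to time $k$, are identified too.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{s:explicit}, and Appendix \ref{s:example} works through an example.

Equation \eqref{e:wdid} is a DiD whose comparison group combines the not-yet-treated groups $\{T>r\}$ with weights $w(r)u(r)$. These weights sum to one, may be negative, and cancel the contribution of every cohort that has decided by time $k$. If the delay distribution is known, (W$_k$) alone justifies the formula. For a known constant delay $s\le\tau-k$, putting all the weight on $r=k+s$ gives a comparison of the kind used by \citet{cs} under limited anticipation.

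The rank conditions can be checked from the observed distribution. Indeed, (R) forces $\psi(1,1)\ne0$, and then $\psi(2,2)\ne0$ is equivalent to $\rho_4\ne0$. Once $\phi$ is recovered, (W$_k$) is a linear system. For $\tau>5$, \eqref{e:reg} has more equations than unknowns, so the model is falsifiable.

\section{Can the results be extended?}\label{sec:limits}

One might wish to let the delay distribution vary freely with the decision time, or to recover the full effect separately for each decision cohort. Neither is possible.

\begin{proposition}\label{p:limits}
Suppose that Assumptions \ref{a:cons}--\ref{a:delay} hold and the design is positive.
\begin{enumerate}
\item[(a)] Let $\psi(k,k)\neq0$ for all $1\le k\le K$. If the independence of $G$ and $S$ is removed from the model, then none of $\lambda_1,\dots,\lambda_K$ is identified.
\item[(b)] For $3\le k\le K$ and $g<k$, the effect $\E(Y_k-Y_k^{p=0}\mid G=g)$ is not identified.
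\end{enumerate}
\end{proposition}

Part (b) is the reason for indexing $ATT_P$ by the implementation date. The two ways of indexing agree when the delay is constant. The effect among all units that have decided,
\[
\E(Y_k-Y_k^{p=0}\mid G\le k)=\frac{\E(Y_k-Y_0)-\lambda_k}{\pi_1+\dots+\pi_k},
\]
is identified whenever $\lambda_k$ and $\pi$ are, as in Proposition \ref{p:explicit}(d).

Our negative results so far exhibit some observed distribution with two explanations. One might hope that a typical distribution contains more information than its means, particularly if the delay is fully independent of the potential outcomes. Locally, it does not.

\begin{proposition}\label{p:regular}
Consider any law that satisfies Assumptions \ref{a:cons}--\ref{a:delay}, has a positive design, and in which $S$ is independent of $(G,(Y_k^{a=0},Y_k^{p=0})_{k\le K})$. Put $Z_k=Y_k^{a=0}$ and $Z=(Z_0,\dots,Z_K)$. Suppose that each $\Pr(G=g\mid Z)$ is bounded away from zero, and that no $Z_k$, $k\ge1$, is almost surely a function of $Z_0,\dots,Z_{k-1}$. Then every solution $\theta'$ of \eqref{e:mom} sufficiently close to $\theta$ is the parameter of a law that satisfies Assumptions \ref{a:cons}--\ref{a:delay} and the same independence condition, and has the same observed data distribution.
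\end{proposition}

Both propositions are proved in Appendix \ref{s:limits}. The alternative solutions that we construct for $\operatorname{rank}\Psi=1$, and for $\tau<\max(5,2k)$ in Proposition \ref{p:explicit}(d), are arbitrarily close to $\theta$. These failures of identification therefore occur at every such law.

\section{Conclusions}

Neither a fixed delay nor the absence of anticipation is needed to identify the effect of a policy decision. They can be replaced by an exogenous delay and parallel trends from a pre-decision baseline. For non-degenerate designs, the effects are then identified as soon as the pre-trends of different periods do not share one shape. When the first cohorts respond immediately, the same data generically separate the effect of implementation from that of anticipation, without requiring that the decision acts only through implementation.

Some questions remain. Our converses concern positive designs. When Assumption \ref{a:design} fails and $\psi(1,1)\psi(2,2)=0$, Lemma \ref{l:couple} reduces identification to the finite system \eqref{e:mom}, but we have no simpler complete criterion. We have also not studied inference. The functionals will be unstable when the pre-trends nearly have a common shape, and methods for weak identification will then be needed.

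\appendix

\section{Preliminary lemmas}\label{s:prelim}

Put $b_{gk}=\pi_g\psi(g,k)$ and define
\[
U=\sum_{t=1}^{\tau}u(t)z^{t-1},\quad
\Phi=\sum_{s=0}^{\tau-1}\phi(s)z^s,\quad
M_k=\sum_{t=k}^{\tau}m_k(t)z^{t-1},\quad
B_k=\sum_{g=1}^kb_{gk}z^{g-1}.
\]
Identities involving these series are taken modulo $z^\tau$, so we may divide by any polynomial with a non-zero constant term. Note that $U(0)=\Phi(0)=1$. Let $\cP_d$ be the real polynomials of degree less than $d$, with $\cP_0=\{0\}$. Write $X\equiv_dX'$ if $X-X'$ equals an element of $\cP_d$ modulo $z^\tau$. The second equation in \eqref{e:mom} becomes
\begin{equation}\label{e:poly}
M_k\equiv_{k-1}\lambda_kU+B_k\Phi,\qquad B_k\in\cP_k.
\end{equation}
For a positive design, every choice of $B_k\in\cP_k$ corresponds to an anticipation matrix.

Two laws with the same observed distribution have the same $u$ and $m$. The first lemma is a converse. Together, these facts show that a function of $\theta$ is identified if and only if it is constant on the solutions of \eqref{e:mom}.

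\begin{lemma}\label{l:couple}
If $\theta$ and $\theta'$ give the same $u$ and $m$ in \eqref{e:mom}, they are the parameters of two laws that satisfy Assumptions \ref{a:cons}--\ref{a:delay} and have the same observed data distribution.
\end{lemma}

\begin{proof}
The variable $T^*=\min(T,\tau+1)$ has the same distribution under both parameters. Draw it, and then draw $(G,S)$ and $(G',S')$ independently from their respective conditional laws given $T^*$. Differencing $m_k$ shows that, for $k<t\le\tau+1$,
\[
\mu_k(t):=\E\{\lambda_k+\psi(G,k)\mid T^*=t\}=\E\{\lambda_k'+\psi'(G',k)\mid T^*=t\}.
\]
Set $Y_0=0$, set $Y_k=0$ for $k\ge T^*$, and for $1\le k<T^*$ set
\[
Y_k=\lambda_k+\psi(G,k)+\lambda_k'+\psi'(G',k)-\mu_k(T^*).
\]
On $\{k<T^*\}$ we have $\E(Y_k\mid G,S)=\lambda_k+\psi(G,k)$. Define $Y_k^{a=0}$ as $Y_k$ if $k<T^*$ and as $\lambda_k+\psi(G,k)$ otherwise. Define $Y_k^{p=0}$ as $Y_k$ if $k<G$ and as $\lambda_k$ otherwise. This law satisfies the assumptions and has parameter $\theta$. The same definitions with primes give the second law, with the same observed variables.
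\end{proof}

Let $L=(\phi(t-g))_{1\le t,g\le\tau}$, so that $u=L\pi$.

\begin{lemma}\label{l:perturb}
If $\Pr(S=1)>0$, then $L$ is invertible. If the design is positive, every $\Phi'$ sufficiently close to $\Phi$ with $\Phi'(0)=1$ belongs to a positive design with the same $u$, and $\pi'\to\pi$ as $\Phi'\to\Phi$.
\end{lemma}

\begin{proof}
The first row of $L$ consists of ones. Row $t-1$ minus row $t$ has entries $\Pr(S=t-g)$. Hence $Lx=0$ forces $x_1,\dots,x_{\tau-1}$ to vanish in turn, and then $x_\tau=0$. For $\Phi'$ close to $\Phi$, the coefficients remain positive and strictly decreasing, and $\pi'=L'^{-1}u$ is close to $\pi$. Its entries sum to $u(1)=1$.
\end{proof}

Let $\mathcal F(a,b,c)$ be the family $z^i\Phi$ ($0\le i<a$), $z^iU$ ($0\le i<b$), $z^i$ ($0\le i<c$).

\begin{lemma}\label{l:generic}
For almost every design and all $a,b,c\ge0$, the family $\mathcal F(a,b,c)$ has rank $\min(\tau,a+b+c)$ modulo $z^\tau$.
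\end{lemma}

\begin{proof}
Treat the coefficients of $\Phi$ and $U$ as free variables. At $\Phi=z^c$ and $U=z^{a+c}$ the family is $1,z,\dots,z^{a+b+c-1}$. Thus some minor of the stated order is a non-zero polynomial. It is homogeneous in $\Phi$ and in $U$ separately, so it remains non-zero after setting $\Phi(0)=U(0)=1$. It therefore vanishes only on a null set of values of $(\phi(1),\dots,\phi(\tau-1),u(2),\dots,u(\tau))$. By Lemma \ref{l:perturb}, these values are smooth coordinates on the positive designs. Take the countable union of the exceptional sets.
\end{proof}

\section{Proof of Proposition \ref{p:main}}\label{s:main}

Comparing the coefficients of $z^{t-1}$ for $2K-2\le t\le\tau$ shows that Assumption \ref{a:design} is the implication
\begin{equation}\label{e:design}
\alpha\in\cP_{2K-2},\quad\beta\in\cP_K,\quad\alpha\Phi+\beta U\equiv_{2K-3}0\quad\Longrightarrow\quad\beta=0.
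\end{equation}

\paragraph{Part (a).} Let $\theta'$ be any solution of \eqref{e:mom}, and put $\eta_j=\lambda_j-\lambda_j'$. By \eqref{e:poly}, there are $R_j\in\cP_{j-1}$ with
\[
B_j'\Phi'=B_j\Phi+\eta_jU-R_j,\qquad1\le j\le K.
\]
For $j\ne k$, multiply equation $k$ by $B_j'$ and equation $j$ by $B_k'$. Subtracting eliminates $\Phi'$:
\[
(B_j'B_k-B_k'B_j)\Phi+(\eta_kB_j'-\eta_jB_k')U=B_j'R_k-B_k'R_j.
\]
Since $j+k\le2K-1$, the two coefficients on the left lie in $\cP_{2K-2}$ and $\cP_K$, and the right side lies in $\cP_{2K-3}$. Hence \eqref{e:design} gives $\eta_kB_j'=\eta_jB_k'$. If $\eta_k\neq0$, it follows that
\[
M_j\equiv_{j-1}\lambda_j'U+\frac{\eta_j}{\eta_k}B_k'\Phi'\qquad\text{for all }j.
\]
This is \eqref{e:shape} with $c_k=1$ and with $v(t)$ the coefficient of $z^{t-1}$ in $B_k'\Phi'$, which was excluded. Thus $\lambda_k'=\lambda_k$, and \eqref{e:att} identifies the effects.

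\paragraph{Part (b).} Let $i$ be the smallest index with $c_i\ne0$. Put $d_j=c_j/c_i$ and $\tilde\lambda_j=\ell_j+d_j(\lambda_i-\ell_i)$. Solve equation $i$ of \eqref{e:shape} for $v(t)$, $t\ge i$, and use \eqref{e:poly}. Because $d_j=0$ for $j<i$, we obtain
\[
M_j\equiv_{j-1}\tilde\lambda_jU+d_jB_i\Phi\qquad\text{for all }j.
\]

Suppose first that $B_i=0$. Let all units decide at time 1, and take $\Phi'=U$, $B_j'=\epsilon$ and $\lambda_j'=\tilde\lambda_j-\epsilon$. This solves \eqref{e:mom} for every real $\epsilon$.

Otherwise write $B_i=z^hD$, where $D(0)\ne0$ and $h\le i-1$. Choose $W$ with $z^hW\equiv_hU$, and put
\[
\kappa=1+\epsilon\frac{W(0)}{D(0)},\qquad
\Phi'=\frac{\Phi+\epsilon W/D}{\kappa},\qquad
B_j'=\kappa d_jB_i,\qquad\lambda_j'=\tilde\lambda_j-\epsilon d_j.
\]
Then $B_j'\in\cP_j$ and $\kappa B_i\Phi'\equiv_{i-1}B_i\Phi+\epsilon U$, so \eqref{e:poly} holds for the primed quantities. For small $\epsilon$, Lemma \ref{l:perturb} completes them to a solution of \eqref{e:mom}.

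Since $d_k\ne0$, the value of $\lambda_k'$ varies with $\epsilon$ in both cases. Lemma \ref{l:couple} and \eqref{e:att} finish the proof. \qed

\section{Proof of Proposition \ref{p:rank}}\label{s:rank}

Fix a positive design for which the conclusion of Lemma \ref{l:generic} holds.

\paragraph{Part (a).} We first show that, if $\tau\ge2K$, then \eqref{e:shape} has a solution with $c_k\ne0$ exactly when every $B_j$ is a multiple of $B_k$. If $B_j=c_jB_k$ with $c_k=1$, take $\ell_j=\lambda_j$ and let $v$ be the coefficient sequence of $B_k\Phi$. Conversely, \eqref{e:shape} and \eqref{e:poly} give
\[
(c_kB_j-c_jB_k)\Phi+\{c_k(\lambda_j-\ell_j)-c_j(\lambda_k-\ell_k)\}U\equiv_{K-1}0.
\]
The family $\mathcal F(K,1,K-1)$ is independent, so $c_kB_j=c_jB_k$.

As all $\pi_g$ are positive, the $B_j$ satisfy the same linear relations as the columns of $\Psi$. If $\tau\ge5K-5$, then $\tau\ge2K$, and the independence of $\mathcal F(2K-2,K,2K-3)$ gives \eqref{e:design}. Proposition \ref{p:main} now yields the criterion for $\lambda_k$. Finally, a matrix has a column of which all columns are multiples exactly when its rank is at most one.

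When $\Psi$ has rank one, the choice of $\ell_j$ and $c_j$ above gives $\tilde\lambda_j=\lambda_j$ and $d_jB_i=B_j$ in Appendix \ref{s:main}. The alternative solutions then tend to $\theta$ as $\epsilon\to0$.

\paragraph{Part (b).} For $K=2$ this follows from Proposition \ref{p:explicit}(d), which is proved independently below. Let $K\ge3$. By Lemma \ref{l:generic}, adding $U,\dots,z^{K-1}U$ to $\mathcal F(2K-2,0,2K-3)$ raises the rank by $\tau-\min(\tau,4K-5)<K$. Hence there is a relation
\[
\alpha\Phi+\beta U=\gamma,\qquad\alpha\in\cP_{2K-2},\quad0\neq\beta\in\cP_K,\quad\gamma\in\cP_{2K-3}.
\]
Choose $D$ of degree $K-2$, coprime to $\beta$, with $D(0)\ne0$. Since $\beta$ is invertible modulo $D$, there are $X_{K-1},R_{K-1}\in\cP_{K-2}$ and polynomials $X_K,R_K$ such that, exactly as polynomials,
\[
DX_K-\beta X_{K-1}=\alpha,\qquad DR_K-\beta R_{K-1}=\gamma.
\]
Counting degrees gives $X_K\in\cP_K$ and $R_K\in\cP_{K-1}$. Let the true anticipation effects be given by
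\[
B_{K-1}=D+\epsilon X_{K-1},\qquad B_K=\beta+\epsilon X_K,\qquad B_j=0\quad(j<K-1).
\]
The polynomials $D$ and $\beta$ are linearly independent, so $\Psi$ has rank two for small $\epsilon$. Put $\tilde\Phi=\Phi+\epsilon(X_{K-1}\Phi-U-R_{K-1})/D$. Then
\[
D\tilde\Phi=B_{K-1}\Phi-\epsilon U-\epsilon R_{K-1},\qquad\beta\tilde\Phi=B_K\Phi-\epsilon R_K.
\]
The first identity is the definition. In the second, the right side minus the left side, multiplied by $D$, equals $\epsilon(\alpha\Phi+\beta U-\gamma)=0$.

With $\kappa=\tilde\Phi(0)$, set $\Phi'=\tilde\Phi/\kappa$, $B_{K-1}'=\kappa D$, $B_K'=\kappa\beta$ and $\lambda_{K-1}'=\lambda_{K-1}+\epsilon$. Leave the other $B_j$ and $\lambda_j$ unchanged. This solves \eqref{e:poly}. For small $\epsilon\ne0$, Lemmas \ref{l:couple} and \ref{l:perturb} show that $\lambda_{K-1}$ is not identified. \qed

\medskip
If $2K\le\tau<5K-5$, the first step of part (a) shows that these examples have no common shape. Thus Proposition \ref{p:main}(a) is false without Assumption \ref{a:design}.

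\section{Proof of Proposition \ref{p:explicit}}\label{s:explicit}

\paragraph{Part (a).} By \eqref{e:mom}, $b_{11}\phi(t-1)=m_1(t)-\lambda_1u(t)$. Substituting this at $t$ and $t-1$ into the equation for $m_2$ gives \eqref{e:reg}, with
\[
\rho_3=\frac{b_{12}}{b_{11}},\qquad\rho_4=\frac{b_{22}}{b_{11}}\ne0,\qquad
\rho_1=\lambda_2-\rho_3\lambda_1,\qquad\rho_2=-\rho_4\lambda_1.
\]
The coefficients are unique by (R). The stated formulas follow, using $\phi(0)=u(1)=1$. Any other solution $\theta'$ has $b_{11}'\ne0$, since otherwise $m_1$ would be proportional to $u$. The same calculation therefore applies to $\theta'$ and gives the same values.

\paragraph{Part (b).} All solutions share $\phi$. Applying the weights to \eqref{e:mom} gives $\sum_rw(r)m_k(r)=\lambda_k$, and \eqref{e:wdid} follows from \eqref{e:att}. Under the additional independence condition, $m_k-\lambda_ku$ determines $b_{1k},\dots,b_{kk}$. These determine
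\[
\E\{\psi(G,k)\mid T=t\}=\sum_{g\le k}b_{gk}\Pr(S=t-g)\big/\Pr(T=t),
\]
and hence $ATT_A(t,k)$.

\paragraph{Part (c).} Sufficiency follows from (b). Suppose that (W$_j$) fails. By linear duality, $U\equiv_{j-1}C\Phi$ for some $C\in\cP_j$. Replacing $(\lambda_j,B_j)$ by $(\lambda_j-\epsilon,B_j+\epsilon C)$ preserves \eqref{e:poly} for every $\epsilon$, so $\lambda_j$ is not identified.

Suppose now that (R) fails. Since $b_{11}\ne0$, the sequences $u(t),u(t-1),\phi(t-1),\phi(t-2)$ are dependent on $2\le t\le\tau$. Thus $\alpha\Phi+\beta U=\gamma$ for a constant $\gamma$ and some $\alpha,\beta\in\cP_2$, not both zero. If $\beta$ is a non-zero constant, (W$_2$) fails and we are done. If $\beta=0$, then $\alpha$ has degree one, because $\phi(1)>0$.

In all remaining cases, therefore, $\beta-\epsilon\alpha$ has degree one for small $\epsilon\ne0$. Polynomial division gives constants $\eta_j$ and $C_j\in\cP_{j-1}$ with
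\[
\epsilon B_j=\eta_j-C_j(\beta-\epsilon\alpha),\qquad1\le j\le K.
\]
Set
\[
\Phi'=\frac{\Phi+\epsilon U}{1+\epsilon},\qquad B_j'=(1+\epsilon)(B_j-C_j\alpha)\in\cP_j,\qquad\lambda_j'=\lambda_j-\eta_j.
\]
Then
\[
B_j\Phi+\eta_jU-B_j'\Phi'=C_j(\alpha\Phi+\beta U)=\gamma C_j\in\cP_{j-1},
\]
so \eqref{e:poly} is preserved. Since $\eta_1=\epsilon b_{11}\ne0$, Lemmas \ref{l:couple} and \ref{l:perturb} show that $\lambda_1$ is not identified. If $\beta$ has degree one, then also $\theta'\to\theta$ as $\epsilon\to0$.

\paragraph{Part (d).} Take a positive design as in Lemma \ref{l:generic}. If $\tau\ge\max(5,2k)$, the families $\mathcal F(2,2,1)$ and $\mathcal F(j,1,j-1)$, $j\le k$, are independent. This gives all the conditions of (a) and (b) up to time $k$. Moreover $\pi=L^{-1}u$ and $\psi(g,j)=b_{gj}/\pi_g$.

If $\tau<2k$, then $\mathcal F(k,0,k-1)$ spans all series modulo $z^\tau$. Thus (W$_k$) fails and $\lambda_k$ is not identified. If $\tau\le4$, then $\mathcal F(2,1,1)$ spans all series, including $zU$. This gives a relation as in (c) with $\beta$ of degree one, so $\lambda_1$ is not identified. \qed

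\section{Proofs of Propositions \ref{p:limits} and \ref{p:regular}}\label{s:limits}

\paragraph{Proposition \ref{p:limits}(a).} In the larger model, \eqref{e:mom} holds with $\phi(t-g)$ replaced by $\phi_g(t-g)$, where $\phi_g(s)=\Pr(S>s\mid G=g)$. Lemma \ref{l:couple} still applies, as its proof does not use independence. Take any $\lambda'$ near $\lambda$, and keep $b_{gk}'=b_{gk}$ for $g<k$. For $k=1,\dots,K$ in turn, define
\[
n_k(t)=m_k(t)-\lambda_k'u(t)-\sum_{g<k}b_{gk}\phi_g'(t-g),\qquad
b_{kk}'=n_k(k),\qquad\phi_k'(t-k)=\frac{n_k(t)}{n_k(k)}
\]
for $k\le t\le\tau$. Set all other values $\phi_g'(s)$ equal to $\phi(s)$.

At $\lambda'=\lambda$ this returns the true values. It is continuous there, because $b_{kk}\neq0$. Thus, for $\lambda'$ near $\lambda$, each $\phi_g'$ is a survival function. As in Lemma \ref{l:perturb}, the system $u(t)=\sum_g\pi_g'\phi_g'(t-g)$ has a positive solution summing to one. Hence every $\lambda'$ near $\lambda$ is compatible with $u$ and $m$. \qed

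\paragraph{Proposition \ref{p:limits}(b).} Use the construction of Lemma \ref{l:couple} with $\theta'=\theta$, but set $Y_k=\I(G=g)$ on $\{T^*=k\}$. The assumptions do not restrict this value. By symmetry, all other contributions to the effect agree under the two laws, so the two effects differ by
\[
\Pr(S=k-g)\{1-\Pr(G=g\mid T=k)\}.
\]
This is positive, since at least two decision times lead to $T=k$ when $k\ge3$. \qed

\paragraph{Proposition \ref{p:regular}.} Let $r(Z)$ be the vector with entries $\Pr(G=g\mid Z)$. Let $x_k=\E\{r(Z)(Z_k-Z_0)\}$, whose entries are $\pi_g\lambda_k+b_{gk}$, and let $x_k'$ have entries $\pi_g'\lambda_k'+b_{gk}'$. By \eqref{e:mom}, $L'\pi'=L\pi$ and $(L'x_k')_t=(Lx_k)_t$ for $t\ge k$. For $1\le j,k\le K$, put
\[
h_j=\arctan Z_j-\E(\arctan Z_j\mid Z_0,\dots,Z_{j-1}),\qquad J_{jk}=\E\{h_j(Z_k-Z_0)\}.
\]
The $h_j$ are bounded, and $J_{jk}=0$ for $j>k$. Also $J_{kk}>0$, because $\arctan$ is strictly increasing and $Z_k$ is not determined by its past. We can therefore define $e_1,\dots,e_K\in\mathbb R^\tau$ recursively by
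\[
\sum_{j\le k}J_{jk}e_j=x_k'-L'^{-1}Lx_k.
\]
Multiplying by $L'$ and using induction on $k$ gives $(L'e_k)_t=0$ for $t\ge k$. Set
\[
r'(Z)=L'^{-1}Lr(Z)+\sum_{j=1}^Ke_jh_j.
\]
As $\theta'\to\theta$, we have $e_j\to0$ and $r'\to r$ uniformly. Hence $r'$ is positive for $\theta'$ near $\theta$. Moreover $\E\{r'(Z)\}=\pi'$ and $\E\{r'(Z)(Z_k-Z_0)\}=x_k'$.

Give $(G',Z')$ the law $r_g'(y)\Pr(Z\in dy)$, and draw $S'$ independently with survival function $\phi'$. Take $Z'$ as the outcomes under blocked implementation. Take the outcome without a decision to be $Z_k'$ for $k<G'$ and $Z_0'+\lambda_k'$ otherwise. Assumptions \ref{a:pt} and \ref{a:delay} and the independence condition then hold, with parameter $\theta'$.

For $t\ge k\ge1$ and any bounded function $\xi$ of the coordinates $0,\dots,k$,
\begin{align*}
\E\{\xi(Z')\I(T'>t)\}&=\E\{\xi(Z)(Lr(Z))_t\}+\sum_j(L'e_j)_t\,\E\{\xi(Z)h_j\}\\
&=\E\{\xi(Z)\I(T>t)\}.
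\end{align*}
Here the terms with $j\le t$ vanish because $(L'e_j)_t=0$, and those with $j>t$ vanish because $h_j$ has mean zero given the past. Differencing in $t$ shows that the censored implementation date and the outcomes preceding it have the same joint distribution under both laws. Finally, set $Y_k'=Z_k'$ for $k<T'$, and draw the remaining outcomes from their observed conditional distribution given these variables. Assumption \ref{a:cons} holds, and the observed distributions coincide. \qed

\section{A numerical example}\label{s:example}

Let $K=2$ and $\tau=5$. Let $G$ be uniform on $\{1,\dots,5\}$, and let $\phi(0),\dots,\phi(4)$ be $1,\,0.9,\,0.6,\,0.4,\,0.3$. Take $\lambda_1=1$, $\lambda_2=2$, $\psi(1,1)=\psi(2,2)=5$ and $\psi(1,2)=10$. The analyst knows none of these values and observes
\[
\begin{array}{c|ccccc}
t&1&2&3&4&5\\\hline
u(t)&1&0.98&0.90&0.78&0.64\\
m_1(t)&2&1.88&1.50&1.18&0.94\\
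m_2(t)&&4.76&3.90&2.96&2.28
\end{array}
\]
Condition (R) holds, and $m_2(t)=-u(t-1)+2m_1(t)+m_1(t-1)$. Proposition \ref{p:explicit} returns $\lambda_1=1$, $\lambda_2=2$ and $\phi(s)=m_1(s+1)-u(s+1)$.

Suppose also that $\E(Y_2-Y_0\mid T=2)=15$. Then $ATT_P(2,2)=13$ and $ATT_A(2,2)=3$. The usual DiD functional, with base period 1 and the units untreated throughout the study as comparison group, equals $9-(2.28-0.94)/0.64\approx6.91$. Moving the base period to time 0 gives $15-2.28/0.64\approx11.44$. This is still biased, because some of the units that are never seen to implement the policy have already decided and responded.

\end{document}
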